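\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{pps}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ZU}{Z_{\mathrm u}}
\newcommand{\GU}{\Gamma_{\mathrm u}}

\title{The unitary cover and the equation $x^n=1$\\ in central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sambonet's theorem that the unitary cover of a finite group has minimal exponent among the covers, and of his estimates for normal subgroups and semidirect products. The exponent in question is the least $n$ such that, in every central extension by $\Cx$, the solutions of $x^n=1$ form a subgroup mapping onto the given group. The estimates all follow by applying this to the normal subgroup.
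\end{abstract}

\section{Introduction}
Let $G$ be a finite group and $\M(G)=H^2(G,\Cx)$ its \emph{Schur multiplier}. A central extension of $G$ is called a \emph{cover} if it has the projective lifting property (\S\ref{sec covers}). The exponent of any cover is a multiple of $\exp\M(G)$, so covers of small exponent are a natural tool for comparing $\exp\M(G)$ with $\exp G$.

\subsection{Bounds for the exponent of the multiplier}
The relation $\exp\M(G)\mid\exp G$ holds for abelian groups, for powerful $p$-groups \cite{LM} and, by recent work of Z.~Xing and S.~Zheng, for $p$-groups of odd order and class at most $2p-2$ \cite{XZ}. It fails in general: A.~J.~Bayes, J.~Kautsky and J.~W.~Wamsley found a counterexample of exponent $4$ \cite{BKW}, and M.~Vaughan-Lee found counterexamples of exponents $5$ and $9$ \cite{VL1}.

For derived length $d>1$, P.~Moravec obtained the bound $(\exp G)^{2(d-1)}$ \cite{Mor}. N.~Sambonet \cite{S1} replaced it by the bound in Theorem~\ref{thm derived} below. Other proofs of that bound, with extensions, use nonabelian tensor products \cite{AKT} or the weak commutativity group \cite{BMO}.

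\subsection{The unitary cover}
Sambonet deduced his bound from the main theorem of \cite{S1}, which provides a canonical cover $\GU(G)$ of minimal exponent and controls that exponent in group extensions. He applied the cover again in \cite{S2}. In \cite{S3} he identified it with $F/[R,F]$, where $F/R$ is the presentation of $G$ by the free product of the cyclic groups $\langle g\rangle$, $g\in G$, and established a universal property. The minimality of $\exp\GU(G)$ and its behaviour in extensions are quoted there, not reproved. These are the statements for which we give a new proof.

\section{Results}
Throughout, $G$ is finite and
\[ e(G)=\exp\GU(G). \]
The group $\GU(G)$ is the one defined in \cite{S1}; see Definition~\ref{dfn unitary}. We begin with the best known application, stated for solvable groups as in \cite{AKT}.

\begin{thm}[Sambonet, for $p$-groups]\label{thm derived}
If $G$ is solvable of derived length $d\geq1$, then $\exp\M(G)$ divides $(\exp G)^d$ when $|G|$ is odd, and $2^{d-1}(\exp G)^d$ when $|G|$ is even.
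\end{thm}

The main theorem is the following.

\begin{thm}[Sambonet]\label{thm main}
The canonical extension $\GU(G)$ is a finite cover of $G$, and $e(G)$ divides the exponent of every cover of finite exponent. For $N\trianglelefteq G$:
\begin{enumerate}[i)]
\item $\exp\M(G)\ \mid\ e(N)\cdot\exp\M(G/N)$;
\item $e(G)\ \mid\ e(N)\cdot e(G/N)$;
\item $\GU(G)$ maps homomorphically onto $\GU(G/N)$.
\end{enumerate}
When $G=N\rtimes H$, we also have:
\begin{enumerate}[i)]
\setcounter{enumi}{3}
\item $\exp\M(G)\ \mid\ \lcm\{e(N),\ \exp\M(H)\}$;
\item $e(G)\ \mid\ \lcm\{e(N)\cdot\exp H,\ e(H)\}$.
\end{enumerate}
\end{thm}

Our proof of v) does not need the extension to split. It gives
\begin{equation}\label{eq nonsplit}
e(G)\ \mid\ \lcm\{e(N)\cdot\exp(G/N),\ e(H)\}\qquad\text{whenever } G=NH .
\end{equation}

By a \emph{$\Cx$-extension} of $G$ we mean a central extension $E$ with kernel $\Cx$. A \emph{supplement} in $E$ is a subgroup which maps onto $G$. The proof rests on a description of $e(G)$ in these terms.

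\begin{pps}\label{pps criterion}
The group $\GU(G)$ is a finite cover of $G$, and for $n\geq1$ the following are equivalent:
\begin{enumerate}[a)]
\item $\GU(G)$ has exponent dividing $n$;
\item some cover of $G$ has exponent dividing $n$;
\item every $\Cx$-extension of $G$ has a supplement of exponent dividing $n$;
\item in every $\Cx$-extension of $G$, the set $\{x : x^n=1\}$ is a supplement.
\end{enumerate}
\end{pps}

Condition c) is the easy one to verify. Condition d) is the useful one, because the supplement it provides is invariant under all automorphisms.

\medskip
\emph{Comparison with the original proof.} In \cite{S1}, minimality is proved one cohomology class at a time, through auxiliary cyclic extensions and an analysis of unitary coboundaries. Parts i) and iv) use idempotents of twisted group algebras and results of R.~J.~Higgs \cite{Hig} and K.~Tahara \cite{Tah}. Parts ii) and v) are cocycle computations along a transversal, and iii) comes from a duality lemma. Here minimality is a)$\Leftrightarrow$b), part iii) is read off the definition, and the four estimates come from a single normal subgroup $L$, with no cocycle computation. No result of \cite{S1,S2,S3} is assumed.

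\emph{Sources of the ideas.} The definition of $\GU(G)$ and the rescaling of a section which shows it to be a cover are from \cite{S1}; the resulting map to a $\Cx$-extension is a form of the universal property in \cite{S3}. The subgroup $L$ plays the role of the invariant idempotent in \cite{S1,Hig}. Condition d) amounts to saying that $x\mapsto x^n$ is a homomorphism $E\to\Cx$, and power maps of covering groups have been used to bound $\exp\M(G)$ by Moravec \cite{Mor} and Vaughan-Lee \cite{VL2}. Our contribution is to characterize $e(G)$ by c) and d), and to derive Theorem~\ref{thm main} from this.

\medskip
To deduce Theorem~\ref{thm derived} we need only the abelian case, which is also in \cite{S1}.

\begin{lem}\label{lem abelian}
Let $Q$ be a finite abelian group of exponent $k$. Then $\exp\M(Q)$ divides $k$, and $e(Q)$ divides $k$ or $2k$ according as $k$ is odd or even.
\end{lem}

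\begin{proof}[\bf Proof of Theorem \ref{thm derived}]
Apply i) with $N=G'$, and then ii) repeatedly along the derived series. This gives
\[ \exp\M(G)\ \Big|\ \exp\M(G/G')\cdot\prod_{i=1}^{d-1}e\bigl(G^{(i)}/G^{(i+1)}\bigr). \]
By Lemma~\ref{lem abelian}, the first factor divides $\exp G$. Each of the others divides $\exp G$ if $|G|$ is odd, and $2\exp G$ in any case.
\end{proof}

We recall the standard facts on central extensions in \S\ref{sec background}, prove Proposition~\ref{pps criterion} in \S\ref{sec unitary}, and prove Theorem~\ref{thm main} and Lemma~\ref{lem abelian} in \S\ref{sec proofs}.

\section{Background}\label{sec background}
This section is classical; see \cite[Ch.~11]{Isa} and \cite[Ch.~IV]{Bro}. We write $o(g)$ for the order of $g$, $\mu_n$ for the group of complex $n$-th roots of unity, and $\pi$ for the projection of an extension onto $G$.

\subsection{Central extensions and covers}\label{sec covers}
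In a central extension of $G$ by $A$, a section $g\mapsto\bar g$ determines a cocycle $\alpha\in Z^2(G,A)$ by $\bar g\,\bar h=\alpha(g,h)\,\overline{gh}$. Every cocycle arises in this way, and as the section varies $\alpha$ runs over one cohomology class. For a $\Cx$-extension $E$ we denote this class by $[E]\in\M(G)$. Multiplying $\bar1$ on the left by $\bar g$ repeatedly gives
\begin{equation}\label{eq power}
\bar g^{\,o(g)}=\prod_{j=0}^{o(g)-1}\alpha(g,g^j).
\end{equation}

Let $\Gamma$ be a central extension of $G$ by $A$, with section $g\mapsto\hat g$ and cocycle $\omega$. It has the \emph{projective lifting property}, that is, it is a cover, if every class in $\M(G)$ has the form $[\lambda\circ\omega]$ with $\lambda\in\Hom(A,\Cx)$. In that case every $\Cx$-extension $E$ has a section $g\mapsto \bar g$ whose cocycle is some $\lambda\circ\omega$, and
\begin{equation}\label{eq lift}
\Gamma\to E,\qquad a\hat g\mapsto\lambda(a)\,\bar g\qquad(a\in A,\ g\in G)
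\end{equation}
is a homomorphism whose image is a supplement.

\subsection{The order of a class}
\begin{lem}\label{lem order}
A $\Cx$-extension $E$ satisfies $[E]^m=1$ if and only if it has a supplement $S$ with $S\cap\Cx\leq\mu_m$.
\end{lem}
\begin{proof}
Given $S$, a section with values in $S$ has a cocycle with values in $\mu_m$. Conversely, let $\alpha$ represent $[E]$ and suppose that $\alpha^m$ is the coboundary $\delta\zeta$ of $\zeta:G\to\Cx$. Choose $\xi$ with $\xi^m=\zeta$. The cocycle $\alpha/\delta\xi$ has values in $\mu_m$, and if $g\mapsto\bar g$ is a section affording it, then $S=\bigcup_{g}\mu_m\bar g$ is as required.
\end{proof}

We also use the fact that $|G|$ annihilates $\M(G)$ \cite[III.10.2]{Bro}.

\section{Method}
\subsection{The exponent of the unitary cover}\label{sec unitary}
\begin{dfn}[\cite{S1}]\label{dfn unitary}
Let $\ZU(G)$ be the group of \emph{unitary} cocycles, namely those $\alpha\in Z^2(G,\Cx)$ for which the product in \eqref{eq power} equals $1$ for all $g\in G$. Put $A_G=\Hom(\ZU(G),\Cx)$, and define $\omega_G\in Z^2(G,A_G)$ by
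\[ \omega_G(g,h)(\alpha)=\alpha(g,h). \]
The \emph{unitary cover} $\GU(G)$ is the central extension of $G$ by $A_G$ with cocycle $\omega_G$. We denote its section by $g\mapsto\hat g$.
\end{dfn}

No choice enters this definition. By \eqref{eq power}, a section of a $\Cx$-extension has a unitary cocycle exactly when $\bar g^{\,o(g)}=1$ for all $g$. Evaluating \eqref{eq power} for $\omega_G$ at each $\alpha\in\ZU(G)$ shows also that $\hat g^{\,o(g)}=1$.

\begin{proof}[\bf Proof of Proposition \ref{pps criterion}]
In a $\Cx$-extension $E$, any lift $x$ of $g$ has $x^{o(g)}\in\Cx$. Dividing $x$ by an $o(g)$-th root of this scalar, we get a lift with $\bar g^{\,o(g)}=1$. Hence $[E]$ contains a unitary cocycle $\alpha$. Since $\alpha=\lambda\circ\omega_G$, where $\lambda$ is evaluation at $\alpha$, the group $\GU(G)$ is a cover. This gives a)$\Rightarrow$b).

b)$\Rightarrow$c). Take the image of the homomorphism \eqref{eq lift}.

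c)$\Rightarrow$d). Let $S$ be a supplement in $E$ of exponent dividing $n$. Every $x\in E$ can be written as $zs$ with $z\in\Cx$ and $s\in S$, and then $x^n=z^n$. So the solutions of $x^n=1$ form the subgroup $\mu_nS$.

d)$\Rightarrow$a). Clearly $\exp G\mid n$. Let $\alpha$ be unitary, afforded by the section $g\mapsto\bar g$ of a $\Cx$-extension. The subgroup $\{x:x^n=1\}$ contains every $\bar g$, so it contains $\bar g\,\bar h\,(\overline{gh})^{-1}=\alpha(g,h)$. Thus all unitary cocycles take values in $\mu_n$. Therefore $\ZU(G)$ and $A_G$ are finite of exponent dividing $n$, and $(\chi\hat g)^n=\chi^n\hat g^{\,n}=1$ for all $\chi\in A_G$ and $g\in G$.

Finally, Lemma~\ref{lem order} with $m=|G|$ gives a supplement of order dividing $|G|^2$ in every $\Cx$-extension. So c) holds for $n=|G|^2$, and the last paragraph shows that $\GU(G)$ is finite.
\end{proof}

\subsection{Proof of the main theorem}\label{sec proofs}
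\begin{proof}[\bf Proof of Theorem \ref{thm main}]
The first assertion is contained in Proposition~\ref{pps criterion}. For the estimates, let $E$ be an arbitrary $\Cx$-extension of $G$. By Lemma~\ref{lem order} and Proposition~\ref{pps criterion}, it suffices to find a supplement $S$ in $E$ such that the stated bound annihilates $S\cap\Cx$ in cases i) and iv), and annihilates $S$ in cases ii) and v). Put
\[ a=e(N),\qquad K=\pi^{-1}(N),\qquad L=\{x\in K : x^a=1\}. \]
By condition d) for the $\Cx$-extension $K$ of $N$, the set $L$ is a subgroup with $\pi(L)=N$. It is normal in $E$, since conjugation preserves $K$ and the orders of elements. As $K=\Cx L$, the group $K/L$ is central in $E/L$ and isomorphic to $\Cx/\mu_a\simeq\Cx$. Thus $E/L$ is a $\Cx$-extension of $G/N$. If $S/L$ is a supplement in $E/L$, then $S$ is a supplement in $E$.

\smallskip
{\bf i)} Let $m=\exp\M(G/N)$. By Lemma~\ref{lem order}, choose a supplement $S/L$ whose intersection with $K/L$ has exponent dividing $m$. For $z\in S\cap\Cx$ we have $z^m\in L$, so $z^{ma}=1$.

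\smallskip
{\bf ii)} Choose a supplement $S/L$ of exponent dividing $e(G/N)$. Then $S$ has exponent dividing $a\cdot e(G/N)$.

\smallskip
For the next two parts, note that if $G=NH$ and $T$ is a supplement in the $\Cx$-extension $\pi^{-1}(H)$ of $H$, then $S=LT$ is a supplement in $E$.

\smallskip
{\bf iv)} Let $m=\exp\M(H)$, and choose $T$ with $T\cap\Cx\leq\mu_m$. Suppose that $lt\in\Cx$ with $l\in L$ and $t\in T$. Then $\pi(l)=\pi(t)^{-1}$ lies in $N\cap H=1$, so $l\in\mu_a$ and $t\in\mu_m$. Hence $\lcm\{a,m\}$ annihilates $S\cap\Cx$.

\smallskip
{\bf v)} We prove \eqref{eq nonsplit}, which is v) when $H\simeq G/N$. Let $n$ be its right-hand side, and choose $T$ of exponent dividing $e(H)$. For $t\in T$, the element $t^{n/a}$ lies in $K$ because $\exp(G/N)$ divides $n/a$. Its $a$-th power is $t^n=1$, so it lies in $L$. Thus $S/L$ has exponent dividing $n/a$, and $S$ has exponent dividing $n$.

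\smallskip
{\bf iii)} For $\beta\in\ZU(G/N)$ put $\beta^*(g,h)=\beta(gN,hN)$. The product \eqref{eq power} for $\beta^*$ at $g$ is a power of that for $\beta$ at $gN$, so $\beta\mapsto\beta^*$ embeds $\ZU(G/N)$ in $\ZU(G)$. Characters of a subgroup of a finite abelian group extend, so the dual map $\rho:A_G\to A_{G/N}$ is onto. It sends $\omega_G(g,h)$ to $\omega_{G/N}(gN,hN)$. Therefore $\chi\hat g\mapsto\rho(\chi)\,\widehat{gN}$ is a homomorphism of $\GU(G)$ onto $\GU(G/N)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem abelian}]
Let $E$ be a $\Cx$-extension of $Q$. Commutators and $k$-th powers lie in $\Cx$, so $[y,x]^k=[y^k,x]=1$ for all $x,y\in E$. Hence $E/\mu_k$ is abelian, and its divisible subgroup $\Cx/\mu_k$ has a complement $S/\mu_k$. Lemma~\ref{lem order} gives $[E]^k=1$.

Let $n=k$ if $k$ is odd, and $n=2k$ otherwise. Then $k$ divides $\binom n2$, so
\[ (xy)^n=x^ny^n[y,x]^{\binom n2}=x^ny^n . \]
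Thus $x\mapsto x^n$ is a homomorphism $E\to\Cx$. It is already surjective on $\Cx$, so its kernel is a supplement, and $e(Q)\mid n$ by Proposition~\ref{pps criterion}.
\end{proof}

\end{document}
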